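\documentclass[aps,prx,onecolumn,notitlepage,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}
\title{The Exact Trotter Rate for Coulomb Systems and Its Implications for Quantum Chemistry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best known general bound on the Trotter error for Coulomb Hamiltonians decays as $N^{-1/4}$ in the number of steps $N$, and this rate has been regarded as optimal. We prove that the true rate at fixed time is $N^{-3/4}$. The upper bound holds for every product formula, any number of particles and every input state in the domain of the Hamiltonian, with a prefactor polynomial in the system size. We also find the exact leading term. Its square is the time-integrated density of particles at the Coulomb singularities, multiplied by an explicit constant of the product formula. It follows that (i) the error is either of exact order $N^{-3/4}$ or, if this density vanishes, $\mathcal O(N^{-1})$; (ii) in the first case, no product formula reduces the leading error of first-order Trotterization by more than $2.2\%$ at equal cost; (iii) for the hydrogen ground state the first-order error is asymptotic to $[2\zeta(3/2)]^{1/2}\pi^{-3/4}t^{5/4}N^{-3/4}$ in atomic units. For Strang splitting we also obtain the exact errors of p- and d-orbitals, and the full second order for f-orbitals. The main tool is a smoothing estimate for the Trotterized many-body dynamics, which shows that the errors of different steps add in quadrature.
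\end{abstract}
\maketitle

\section{Introduction}

Product formulas approximate the evolution under $H=K+V$ by alternating short evolutions under the kinetic energy $K$ and the potential energy $V$. They underlie split-step computations and many quantum algorithms for chemistry. For bounded operators, a formula of order $p$ has error $\mathcal O(N^{-p})$ after $N$ steps~\cite{Childs}. The Coulomb singularity invalidates this estimate. Burgarth, Facchi, Hahn, Johnsson and Yuasa~\cite{BFHJY} proved a bound of order $N^{-1/4}$ for the s-orbitals of hydrogen, and read their simulations as evidence that this is the true rate for formulas of every order.

Their bound has two ingredients. One step of length $\tau=t/N$ produces an error of size $\tau^{5/4}$, and the $N$ errors are added by the triangle inequality. The first ingredient is sharp~\cite{FW}. We show that the second is not. The error of one step is a wave packet of width $\sqrt\tau$, created at the singularity and moving with speed of order $\tau^{-1/2}$. It leaves within a few steps, so packets created at well-separated times are almost orthogonal. The total error is then of order $\sqrt N\,\tau^{5/4}=\sqrt t\,\tau^{3/4}$. We prove this for general atoms and molecules and compute the constant.

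\subsection{Relation to previous results}

Becker, Galke, Salzmann and van Luijk~\cite{Becker} obtained every rate below $1/4$ for general one-body input states. Fang, Wu and Soffer~\cite{FWS} proved the rate $1/4$ for all $H^2$ states of $\eta$ particles, with prefactor $\mathcal O(\eta^{4.5})$. Fang and Zhang~\cite{FZ} proved the same rate for Yukawa interactions.

The strongest Coulomb results we know of are those of Fang and Wu~\cite{FW}. They prove the rate $1/4$ for Strang splitting, the exact one-step asymptotics of order $\tau^{5/4}$, and better one-body rates at higher angular momentum. For spatially antisymmetric states with pair interactions they obtain the rate $1/2$ in $H^2$, and rates below $3/4$ under additional regularity. They note that one-step sharpness does not exclude sublinear accumulation, and leave a lower bound at fixed time open. We raise the general rate from $1/4$ to $3/4$, raise the antisymmetric rate to $1$ without additional regularity, and supply the lower bound. None of the upper bounds just cited is contradicted, but the exponent $1/4$ is never attained at fixed time.

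Several of our tools have precedents. Smoothing estimates go back to Kato~\cite{Kato,KY}, and Iorio and O'Carroll~\cite{IO} used them for many particles by treating overlapping and disjoint pairs separately. Cutting the potential at distance $\sqrt\tau$ is taken from Ref.~\cite{FWS}. Discrete dispersive estimates~\cite{Ignat} and cancellations between steps~\cite{BMW} have been used for nonlinear splitting schemes. Ionization was identified as the source of the Coulomb error in Ref.~\cite{BFHJY}. For smooth potentials, Bal~\cite{Bal} developed a scattering theory of splitting schemes, including local smoothing at fixed step size. He traced ionization to the resonant energies $2\pi\nu/\tau$ and observed a Fermi golden rule numerically. The same resonances produce our constant. What is new here is a smoothing estimate for the singular many-body product formula that is uniform in the step size, and the rates and limits that follow from it.

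\subsection{Structure of the paper}

Section~\ref{sec:bound} states the upper bound (Thm.~\ref{thm:bound}) and Sec.~\ref{sec:exact} the exact asymptotics (Thm.~\ref{thm:exact}). Section~\ref{sec:higher} compares different product formulas (Cor.~\ref{cor:cost}), and Sec.~\ref{sec:hydrogen} treats the hydrogen atom (Thm.~\ref{thm:strang}). Section~\ref{sec:methods} derives the two main theorems from three estimates, which are proved in Appendices~\ref{app:smooth}--\ref{app:sum}. Sections~\ref{sec:outlook} and~\ref{sec:conclusion} contain the outlook and conclusion. Appendix~\ref{app:hydrogen} proves Thm.~\ref{thm:strang}.

\section{Trotter bounds for Coulomb Hamiltonians}
\label{sec:bound}

We use $\hbar=1$ and mass-weighted coordinates $x=(x_1,\dots,x_\eta)\in\R^{3\eta}$. The Hamiltonian is
\begin{equation}
H=K+V,\qquad K=-\tfrac12\Delta,\qquad V=\sum_{a=1}^M\frac{q_a}{|y_a|},\qquad y_a=\sum_{i=1}^\eta e_{a,i}x_i-R_a ,
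\end{equation}
with real $q_a\ne0$, unit vectors $e_a\in\R^\eta$ and $R_a\in\R^3$. The collision planes $\{y_a=0\}$ are assumed distinct, and signs are chosen so that parallel $e_a$ are equal. The attraction of electron $i$ to a fixed nucleus has $y_a=x_i-R_a$ and $q_a=-Z$. An electron pair has $y_a=(x_i-x_j)/\sqrt2$ and $q_a=1/\sqrt2$. Moving nuclei are covered as well. The domain of $H$ is the Sobolev space $H^2(\R^{3\eta})$.

Write $b\sim a$ if $e_a\cdot e_b\neq0$, and set
\begin{equation}
Q=\sum_a|q_a|,\qquad \Lambda=\max_a\sum_{b\sim a}\frac{|q_b|}{|e_a\cdot e_b|}.
\end{equation}
We complete $y_a$ to Euclidean coordinates $(y_a,z_a)$, so that $K=K_a+K_a^\perp$. The restriction $\gamma_a\psi=\psi|_{y_a=0}$ is a bounded map from $H^2$ to $L^2(\rmd z_a)$. For $\eta=1$ it is a point value.

A \emph{product formula} is an operator
\begin{equation}
S=\rme^{-\rmi\tau\alpha_LK}\rme^{-\rmi\tau\theta_LV}\cdots\rme^{-\rmi\tau\alpha_1K}\rme^{-\rmi\tau\theta_1V}\rme^{-\rmi\tau\alpha_0K},\qquad \sum_l\alpha_l=\sum_l\theta_l=1,
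\end{equation}
with fixed real coefficients of either sign. We call the potential factors \emph{kicks}. The $l$th kick acts at the kinetic time $c_l=\alpha_0+\dots+\alpha_{l-1}$. For a normalized $\psi\in H^2$ and $\tau=t/N$, put
\begin{equation}
\xi_N(t;\psi)=\|(S^N-\rme^{-\rmi tH})\psi\|,\qquad \psi(s)=\rme^{-\rmi sH}\psi,\qquad E=2\|H\psi\|+8Q^2 .
\end{equation}

\begin{thm}\label{thm:bound}
For every product formula, every normalized $\psi\in H^2$, and all $t>0$ and $N\ge tE$,
\begin{equation}
\xi_N(t;\psi)\le C\,MQ\sqrt t\,\bigl(1+\Lambda\sqrt t\,\bigr)\bigl(\gamma_*\,\tau^{3/4}+E\,\tau\bigr).
\end{equation}
Here $\gamma_*=\max_a\sup_{0\le s\le t}\|\gamma_a\psi(s)\|\le CE^{3/4}$, and $C$ depends only on the coefficients of the formula.
\end{thm}
\begin{proof}
See Sec.~\ref{sec:methods}. We show that each one-step error is localized near the collision planes, and that the Trotter dynamics adds localized vectors in quadrature.
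\end{proof}

To compare costs, take pair interactions with bounded couplings and bounded $\|\psi\|_{H^2}$, as in Refs.~\cite{FWS,FW}. Then $M,Q=\mathcal O(\eta^2)$, $\Lambda=\mathcal O(\eta)$ and $E=\mathcal O(\eta^4)$. For $t\ge1$, an accuracy $\epsilon\le1$ is reached with
\begin{equation}
N=\mathcal O\bigl(\eta^{32/3}\,t^{7/3}\,\epsilon^{-4/3}\bigr)
\end{equation}
steps, whereas the general bounds of those references require $\mathcal O(\eta^{18}t^5\epsilon^{-4})$.

The rate improves to $N^{-1}$ whenever $\gamma_*=0$. This holds for any one-body $H^2$ state without an s-wave component about a single nucleus. It also holds for spatially antisymmetric states of a permutation-invariant Hamiltonian with pair interactions only. In that case $\mathcal O(\eta^9t^2\epsilon^{-1})$ steps suffice, compared with $\mathcal O(\eta^9t^3\epsilon^{-2})$ from the $H^2$ bound of Ref.~\cite{FW}.

\section{Exact asymptotics of the Trotter error}
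\label{sec:exact}

Define the \emph{contact density} of the state and a constant of the formula by
\begin{equation}
\mathcal C(s)=\sum_aq_a^2\|\gamma_a\psi(s)\|^2,\qquad
\sigma=\sum_{\nu=1}^\infty\frac{|\beta_\nu|^2}{\nu^{3/2}},\qquad
\beta_\nu=\sum_{l=1}^L\theta_l\,\rme^{2\pi\rmi\nu c_l}.
\end{equation}
For a molecule with fixed nuclei and electron density $\rho$,
\begin{equation}
\mathcal C=\sum_AZ_A^2\,\rho(R_A)+\sqrt2\sum_{i<j}\langle\delta(x_i-x_j)\rangle .
\end{equation}
First-order Trotterization and Strang splitting, in either ordering, have $|\beta_\nu|=1$ and $\sigma=\zeta(3/2)$.

\begin{thm}\label{thm:exact}
For every product formula, every normalized $\psi\in H^2$ and every $t>0$,
\begin{equation}
\lim_{N\to\infty}\frac{\xi_N(t;\psi)^2}{\tau^{3/2}}=\frac{2\sigma}{\sqrt\pi}\int_0^t\mathcal C(s)\,\rmd s .
\label{eq:exact}
\end{equation}
\end{thm}
\begin{proof}
See Sec.~\ref{sec:methods}. The errors of nearby steps interfere constructively only at the energies $2\pi\nu/\tau$. Errors from distant times or from different singularities become orthogonal.
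\end{proof}

The function $\mathcal C$ is continuous, and $\sigma>0$ by Cor.~\ref{cor:cost} below. There are therefore only two cases. Either $\mathcal C$ vanishes on $[0,t]$ and the error is $\mathcal O(N^{-1})$, or the error has exact order $N^{-3/4}$. The second case occurs for all $t>0$ as soon as $\mathcal C(0)>0$, even for smooth inputs such as Gaussian s-orbitals.

\section{Higher-order Trotterization}
\label{sec:higher}

Let $L_*$ be the number of distinct values of the $c_l$ modulo $1$. Even after adjacent kicks are merged, $N$ steps use at least $L_*N$ potential exponentials. By Eq.~\eqref{eq:exact}, the leading error at a given value of $L_*N$ is proportional to $(\sigma L_*^{3/2})^{1/2}$.

\begin{corol}\label{cor:cost}
Every product formula satisfies $\sigma\ge\frac52L_*^{-3/2}$. Hence, if $\int_0^t\mathcal C>0$, its error is asymptotically at least $[5/(2\zeta(3/2))]^{1/2}>0.978$ times that of first-order Trotterization with the same number of potential exponentials.
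\end{corol}
\begin{proof}
We use the rank argument behind the Welch bound~\cite{Welch}. The Hermitian Toeplitz matrix $(\beta_{i-j})_{i,j=1}^n$ has trace $n$ and rank at most $L_*$, so its squared Hilbert--Schmidt norm is at least $n^2/L_*$. With $A(x)=\sum_{\nu\ge1}(x-\nu)_+|\beta_\nu|^2$, this says
\[
A(x)\ge\tfrac12(x^2/L_*-x)
\]
at integers $x\ge0$. Between integers $A$ is linear and the right side is convex, so the inequality holds for all $x\ge0$. Since $\nu^{-3/2}=\frac{15}4\int_0^\infty(x-\nu)_+x^{-7/2}\,\rmd x$ and $A\ge0$,
\[
\sigma=\frac{15}4\int_0^\infty A(x)\,x^{-7/2}\,\rmd x\ge\frac{15}8\int_{L_*}^\infty\Bigl(\frac{x^2}{L_*}-x\Bigr)x^{-7/2}\,\rmd x=\frac52L_*^{-3/2}.\qedhere
\]
\end{proof}

The failure of higher-order formulas to help, inferred in Ref.~\cite{BFHJY} from upper bounds and simulations, is thus a theorem.

\section{Application to the hydrogen atom}
\label{sec:hydrogen}

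Let $V=-1/r$, with eigenfunctions $\Psi_{n\ell m}=R_{n\ell}(r)Y_{\ell m}$ and energies $E_n$. Near the nucleus $R_{n\ell}(r)\simeq A_{n\ell}r^\ell$, where
\[
A_{n\ell}^2=\frac{2^{2\ell+2}(n+\ell)!}{n^{2\ell+4}[(2\ell+1)!]^2(n-\ell-1)!}.
\]
For s-orbitals $\mathcal C=1/(\pi n^3)$. For the first-order formula, Thm.~\ref{thm:exact} then gives
\begin{equation}
\xi_N(t;\Psi_{n00})\simeq\sqrt{\frac{2\zeta(3/2)}{\pi^{3/2}n^3}}\;\frac{t^{5/4}}{N^{3/4}}\approx0.969\,\frac{t^{5/4}}{n^{3/2}N^{3/4}},
\end{equation}
where $\simeq$ means that the ratio tends to one. For $\ell\ge1$, Thm.~\ref{thm:bound} gives $\mathcal O(N^{-1})$. Strang splitting does better on these states.

\begin{thm}\label{thm:strang}
Let $S$ be $\rme^{-\rmi\tau V/2}\rme^{-\rmi\tau K}\rme^{-\rmi\tau V/2}$ or $\rme^{-\rmi\tau K/2}\rme^{-\rmi\tau V}\rme^{-\rmi\tau K/2}$, and fix $t>0$. For $\ell=0,1,2$,
\begin{equation}
\lim_{N\to\infty}\frac{\xi_N(t;\Psi_{n\ell m})^2}{\tau^{\ell+3/2}}=\frac{(\ell!)^2\zeta(\ell+3/2)}{2\pi^{\ell+3/2}}\,A_{n\ell}^2\,t .
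\end{equation}
For $\ell\ge3$, $\xi_N(t;\Psi_{n\ell m})=\mathcal O(N^{-2})$.
\end{thm}
\begin{proof}
The case $\ell=0$ is Thm.~\ref{thm:exact}. The others are treated in Appendix~\ref{app:hydrogen}.
\end{proof}

Table~\ref{tab} compares the exponents. In particular, the dependence of the f-orbital bound on the ordering, found in Ref.~\cite{BFHJY}, disappears.

\begin{table}[h]
\caption{\label{tab}Exponents $\delta$ in $\xi_N=\mathcal O(N^{-\delta})$ for hydrogen eigenstates. A star marks an exponent proved here to be exact.}
\begin{tabular}{|c|cc|cc|}
\hline
&\multicolumn{2}{c|}{First order}&\multicolumn{2}{c|}{Strang splitting}\\
$\ell$&Ref.~\cite{BFHJY}&This paper&Ref.~\cite{BFHJY}&This paper\\
\hline
$0$&$1/4$&$3/4^*$&$1/4$&$3/4^*$\\
$1$&$3/4$&$1$&$3/4$&$5/4^*$\\
$2$&$1$&$1$&$5/4$&$7/4^*$\\
$3$&$1$&$1$&$3/2$ or $7/4$&$2$\\
$\ge4$&$1$&$1$&$2$&$2$\\
\hline
\end{tabular}
\end{table}

\section{Methods}
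\label{sec:methods}

Put $h=\sqrt\tau$. We write $\lesssim$ for an inequality up to a constant depending only on the product formula, unless stated otherwise. The dilation $x\mapsto x/h$ replaces $\tau$ by $1$, $q_a$ by $hq_a$ and $E$ by $\tau E$. We often work in these units.

\subsection{Adding localized errors}

Define weights and a time window by
\[
w_a=(1+|y_a|/h)^{-1},\qquad W=\max_aw_a,\qquad \vartheta=1+\max_l|1-c_l|.
\]
Let $Y$ range over the \emph{final segments} of $S$, that is, the products of its leftmost factors, including the identity. Define a norm and its dual by
\begin{equation}
[\varphi]=\max_Y\sup_{|s|\le\vartheta}\|W\rme^{\rmi s\tau K}Y^\dagger\varphi\|,\qquad
\|F\|_*=\sup_{[\varphi]\le1}|\langle\varphi,F\rangle| .
\end{equation}
Directly from the definition, for $|s|\le\vartheta$ and every $a$,
\begin{equation}
\|Y\rme^{-\rmi s\tau K}G\|_*\le\|G/W\|\le\|(1+|y_a|/h)G\|.
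\label{eq:loc}
\end{equation}

\begin{lemma}[Discrete smoothing]\label{lem:smooth}
With $B=M(1+\Lambda\sqrt t\,)$, one has $\sum_{j=0}^{N-1}[(S^\dagger)^j\varphi]^2\lesssim B^2\|\varphi\|^2$ for all $\varphi\in L^2$.
\end{lemma}

By duality and the Cauchy--Schwarz inequality, this gives our substitute for the triangle inequality:
\begin{equation}
\Bigl\|\sum_{j=0}^{N-1}S^{N-1-j}F_j\Bigr\|\lesssim B\Bigl(\sum_{j=0}^{N-1}\|F_j\|_*^2\Bigr)^{1/2}.
\label{eq:sum}
\end{equation}

\subsection{The error of one step}

Call $\mu(\lambda)$ \emph{admissible} if it is the integral of $\rme^{-\rmi s\lambda}$ against a finite complex measure on $|s|\le\vartheta$. By Eq.~\eqref{eq:loc}, an admissible $\mu$ satisfies $\|\mu(\tau K)G\|_*\le C_\mu\|G/W\|$.

Given admissible $\mu_0,\mu_1$ and functions $u_0,u_1$ with $(1+|y|)u_i\in L^2(\R^3)$, set
\begin{equation}
\mathcal F_a(g)=\sum_{i=0,1}\mu_i(\tau K)\bigl[u_i^h(y_a)\,g(z_a)\bigr],\qquad u^h(y)=h^{-3/2}u(y/h).
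\label{eq:source}
\end{equation}
Then $\|\mathcal F_a(g)\|_*\le\sum_iC_{\mu_i}\|(1+|y|)u_i\|\,\|g\|$.

Fix a smooth radial cutoff $\chi$, equal to $1$ for $|y|\le1/2$ and to $0$ for $|y|\ge1$. The choice relevant for the main theorems is
\begin{equation}
\mu_0(\lambda)=\rmi\int_0^1\rme^{-\rmi s\lambda}\,\rmd s-\rmi\sum_l\theta_l\rme^{-\rmi(1-c_l)\lambda},\quad
\mu_1(\lambda)=\frac{\mu_0(\lambda)}\lambda,\quad
u_0=\frac{\chi}{|y|},\quad u_1=-\frac12\Delta\frac{1-\chi}{|y|}.
\label{eq:choice}
\end{equation}
The function $\mu_1$ is admissible because $\mu_0(0)=0$ and $(\rme^{-\rmi s\lambda}-1)/\lambda=-\rmi\int_0^s\rme^{-\rmi u\lambda}\rmd u$. Both $u_0$ and $u_1$ are square integrable and supported in the unit ball.

\begin{lemma}[One step]\label{lem:step}
For normalized $\psi\in H^2$ and $\tau E\le1$, the choice~\eqref{eq:choice} gives
\[
\Bigl\|(S-\rme^{-\rmi\tau H})\psi-h^{5/2}\sum_aq_a\mathcal F_a(\gamma_a\psi)\Bigr\|_*\lesssim QEh^3 .
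\]
Moreover, $\|\gamma_a\psi\|\lesssim E^{3/4}$.
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:bound}]
We have
\begin{equation}
(S^N-\rme^{-\rmi tH})\psi=\sum_{j=0}^{N-1}S^{N-1-j}(S-\rme^{-\rmi\tau H})\psi(j\tau).
\label{eq:tele}
\end{equation}
The quantity $E$ is the same for all $\psi(j\tau)$. Equation~\eqref{eq:sum} and Lemma~\ref{lem:step} bound the norm by a constant times $B\sqrt N\,Q(h^{5/2}\gamma_*+h^3E)$. Finally, $h\sqrt N=\sqrt t$.
\end{proof}

\subsection{The leading term}

With the unitary Fourier transform on $\R^3$ and $p_\nu=\sqrt{4\pi\nu}$, define
\begin{equation}
\Gamma(f)=2\pi\sum_{\nu\ge1}p_\nu\int_{\mathbb S^2}|\hat f(p_\nu\omega)|^2\,\rmd\omega .
\end{equation}

\begin{prop}\label{prop:sum}
Let $\mathcal F_a$ be any map of the form~\eqref{eq:source}, and put $f=\mu_0(-\Delta/2)u_0+\mu_1(-\Delta/2)u_1$. For continuous $g_a:[0,t]\to L^2(\rmd z_a)$,
\[
\lim_{N\to\infty}\Bigl\|h\sum_{j=0}^{N-1}S^{N-1-j}\sum_a\mathcal F_a\bigl(g_a(j\tau)\bigr)\Bigr\|^2=\Gamma(f)\sum_a\int_0^t\|g_a(s)\|^2\,\rmd s .
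\]
\end{prop}

\begin{proof}[Proof of Thm.~\ref{thm:exact}]
Insert Lemma~\ref{lem:step} into Eq.~\eqref{eq:tele}. By Eq.~\eqref{eq:sum} the remainders contribute $\mathcal O(\tau)$. Apply Prop.~\ref{prop:sum} to $g_a(s)=q_a\gamma_a\psi(s)$, which is continuous because $\psi(s)$ is continuous in $H^2$. This gives $\xi_N^2/\tau^{3/2}\to\Gamma(f)\int_0^t\mathcal C$.

For the choice~\eqref{eq:choice}, $\hat f(p)=\sqrt{2/\pi}\,\mu_0(|p|^2/2)|p|^{-2}$ and $|\mu_0(2\pi\nu)|=|\beta_\nu|$. Hence $\Gamma(f)=16\pi\sum_\nu|\beta_\nu|^2p_\nu^{-3}=2\sigma/\sqrt\pi$.
\end{proof}

\section{Generalizations and outlook}
\label{sec:outlook}

Our theorems concern the untruncated operators on the whole space, and the limits are taken at fixed time. On a grid with maximal momentum $p_{\max}$, the first resonance $\sqrt{4\pi/\tau}$ is lost once $N>tp_{\max}^2/4\pi$. This suggests an explanation for the crossover to the nominal order in the simulations of Ref.~\cite{BFHJY}, but we have not proved such a statement or repeated those simulations. A finite box also reflects the emitted packets, which our argument does not cover.

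We have not optimized the dependence on the particle number in Thm.~\ref{thm:bound}. For fixed system size, Thm.~\ref{thm:exact} shows that the true prefactor is much smaller. It would also be useful to extend Thm.~\ref{thm:strang} to the non-stationary states of high angular momentum considered in Ref.~\cite{FW}.

\section{Conclusion}
\label{sec:conclusion}

We have shown that
\begin{enumerate}
\item every product formula converges at least as $N^{-3/4}$ on the whole domain of a many-body Coulomb Hamiltonian;
\item the leading error is given exactly by the contact density, and the rate is at least $N^{-1}$ when that density vanishes;
\item when it does not vanish, first-order Trotterization is asymptotically within $2.2\%$ of the best product formula.
\end{enumerate}
The Coulomb singularity does slow Trotterization down, but the number of steps needed for accuracy $\epsilon$ grows as $\epsilon^{-4/3}$ rather than $\epsilon^{-4}$.

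\appendix

\section{Discrete smoothing (Lemma~\ref{lem:smooth})}
\label{app:smooth}

Throughout this appendix $\tau=h=1$. We use Hardy's inequality $\|G/|y-y_0|\|\le2\|\nabla_yG\|$ for $y\in\R^3$, and the Kato--Yajima estimate~\cite{KY}
\begin{equation}
\int_\R\bigl\||y|^{-1}\rme^{\rmi s\Delta/2}F\bigr\|^2\,\rmd s\le C\|F\|^2,\qquad F\in L^2(\R^3).
\label{eq:KY}
\end{equation}

\begin{lemma}\label{lem:free}
(i) If $b\sim a$, $s\neq0$ and $y_0\in\R^3$, then
\[
\bigl\||y_a-y_0|^{-1}\rme^{-\rmi sK}F\bigr\|\le\frac{2}{|s|\,|e_a\cdot e_b|}\,\bigl\||y_b|F\bigr\|.
\]
(ii) If every unit interval contains at most $C_0$ terms of the sequence $(s_n)$, then $\sum_n\|w_a\rme^{-\rmi s_nK}F\|^2\le CC_0\|F\|^2$, with $C$ absolute.
\end{lemma}
\begin{proof}
(i) Let $p_a=-\rmi\nabla_{y_a}$ and $U=\rme^{\rmi|y_a-y_0|^2/2s}$. Then $\rme^{\rmi sK}(y_a-y_0)\rme^{-\rmi sK}=U^\dagger sp_aU$, so the left side equals $|s|^{-1}\||p_a|^{-1}UF\|$. At fixed $z_a$ we have $y_b=(e_a\cdot e_b)(y_a-y_1)$ for some $y_1$. Hardy's inequality in momentum space, $\||p_a|^{-1}G\|\le2\||y_a-y_1|G\|$, gives the claim.

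(ii) The factor $\rme^{-\rmi sK_a^\perp}$ commutes with $w_a$, so we may work on $\R^3$ with $w=(1+|y|)^{-1}$. Split $F=\pi_0(p)F+\pi_1(p)F$, where $\pi_0(p)=\chi(p/2)$ and $\pi_1=1-\pi_0$.

For $G(s)=w\rme^{-\rmi sK}\pi_0F$ we have $\|G(s_n)\|^2\le C\int_{s_n}^{s_n+1}(\|G\|^2+\|G'\|^2)\,\rmd s$. Summing and applying Eq.~\eqref{eq:KY} to $\pi_0F$ and $K\pi_0F$ settles the low momenta.

For $R\ge1$ let $T_RF=(1_{|y|\le R}\,\rme^{-\rmi s_nK}\pi_1F)_n$. The entries of $T_RT_R^\dagger$ are $1_{|y|\le R}\,\rme^{-\rmi sK}\pi_1^2\,1_{|y|\le R}$ with $s=s_n-s_k$, and have norm at most $1$. If $|s|\ge4R$, the phase $p\cdot(y-y')-s|p|^2/2$ of the kernel has gradient at least $|s||p|/2$ on the support of $\pi_1$. Repeated integration by parts bounds the kernel by $C|s|^{-5}$, and hence the entry by $CR^3|s|^{-5}\le C|s|^{-2}$. Schur's test gives $\|T_R\|^2\le CC_0R$. Since $w^2\le C\sum_{R=1,2,4,\dots}R^{-2}1_{|y|\le R}$, the claim follows.
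\end{proof}

Number all kicks consecutively. Kick $k=jL+l$ has strength $\theta_k=\theta_l$ and kinetic time $t_k=j+c_l$. Let $\varphi_k$ be the Trotterized state just after it, with $\varphi_0=\varphi$ and $t_0=0$. Then $t_k=k/L+\mathcal O(1)$. Since the $t_k$ take finitely many values modulo $1$,
\begin{equation}
t_n\ne t_k\quad\Longrightarrow\quad|t_n-t_k|\gtrsim1+|n-k|.
\label{eq:sep}
\end{equation}
The next lemma removes all interactions with $b\not\sim a$ exactly. This is what makes the many-body problem tractable.

\begin{lemma}\label{lem:kicks}
Let $\omega$ be a bounded function of $y_a$. Put $V^a=\sum_{b\sim a}q_b/|y_b|$ and $d_k=\rme^{\rmi\theta_kV^a}-1$. For every real $u$,
\begin{equation}
\|\omega\rme^{-\rmi(u-t_n)K}\varphi_n\|\le\|\omega\rme^{-\rmi uK}\varphi\|+\sum_{1\le k\le n,\ t_k\ne u}\|\omega\rme^{-\rmi(u-t_k)K}d_k\varphi_k\|.
\label{eq:kicks}
\end{equation}
\end{lemma}
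\begin{proof}
Let $I_k=\|\omega\rme^{-\rmi(u-t_k)K}\varphi_k\|$, so that $I_{k-1}=\|\omega\rme^{-\rmi(u-t_k)K}\rme^{\rmi\theta_kV}\varphi_k\|$. The quantity $\|\omega\rme^{-\rmi sK}G\|=\|\omega\rme^{-\rmi sK_a}G\|$ is unchanged when $G$ is multiplied by a phase depending only on $z_a$. As $V-V^a$ depends only on $z_a$, we get
\[
I_{k-1}=\|\omega\rme^{-\rmi(u-t_k)K}(1+d_k)\varphi_k\|.
\]
Thus $I_k-I_{k-1}$ is at most the $k$th term of the sum, and it vanishes if $t_k=u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
The complex conjugate of $S^\dagger$ is the reversed product formula. It therefore suffices to prove, for every formula and fixed $\vartheta'$,
\begin{equation}
\sum_{n=0}^{LN}\sup_{|s|\le\vartheta'}\|W\rme^{-\rmi sK}\varphi_n\|^2\lesssim M^2(1+\Lambda^2N)\|\varphi\|^2 .
\label{eq:goal}
\end{equation}
First suppose that $\Lambda^2N\le c_0$, with a small constant $c_0$ depending only on the formula. Put
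\[
Z=\max_a\Bigl(\sum_{n\le LN}\|w_a\varphi_n\|^2\Bigr)^{1/2},\qquad X_k=\sum_{b\sim a}\frac{|q_b|}{|e_a\cdot e_b|}\|w_b\varphi_k\|,
\]
so that $\|X\|_{\ell^2}\le\Lambda Z$ for each $a$.

We have $|d_k|\lesssim\sum_{b\sim a}|q_b|/|y_b|$ and $1/|y_b|=w_b+w_b/|y_b|$. Hence $d_k\varphi_k=G_k+\sum_{b\sim a}G_{k,b}$, with $\|G_k\|\lesssim X_k$ and $|y_b||G_{k,b}|\lesssim|q_b|w_b|\varphi_k|$. Apply Eq.~\eqref{eq:kicks} with $\omega=w_a$ and $u=t_n$. Lemma~\ref{lem:free}(i) and Eq.~\eqref{eq:sep} give
\begin{equation}
\|w_a\varphi_n\|\lesssim\|w_a\rme^{-\rmi t_nK}\varphi\|+\sum_k\|w_a\rme^{-\rmi(t_n-t_k)K}G_k\|+\sum_k\frac{X_k}{1+|n-k|}.
\label{eq:volterra}
\end{equation}
Take the $\ell^2$ norm in $n$. We use Lemma~\ref{lem:free}(ii) for the first term, Minkowski's inequality and Lemma~\ref{lem:free}(ii) for the second, and Young's inequality for the third. The result is
\[
Z\lesssim\|\varphi\|+\bigl(\sqrt N+\log(1+N)\bigr)\Lambda Z\lesssim\|\varphi\|+\sqrt{c_0}\,Z .
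\]
For small $c_0$ this gives $Z\lesssim\|\varphi\|$.

Now take $u=u_n$, with arbitrary $|u_n-t_n|\le\vartheta'$, in Eq.~\eqref{eq:kicks}. The terms with $|u_n-t_k|\ge1$ are estimated exactly as in Eq.~\eqref{eq:volterra}. The other terms have $|n-k|\lesssim1$. For these we use $|d_k|\lesssim\min(1,\Lambda/\min_b|y_b|)\lesssim W$, so their $\ell^2$ norm is $\lesssim\sqrt M\,Z$. Therefore
\[
\sum_n\sup_{|s|\le\vartheta'}\|w_a\rme^{-\rmi sK}\varphi_n\|^2\lesssim M\|\varphi\|^2 .
\]
Since $W^2\le\sum_aw_a^2$, Eq.~\eqref{eq:goal} follows in this case.

For general $N$ and $\Lambda^2\le c_0$, divide the steps into blocks of $\lfloor c_0/\Lambda^2\rfloor$ and use unitarity. For $\Lambda^2>c_0$, Eq.~\eqref{eq:goal} follows from $W\le1$. The product $\Lambda^2N$ equals $\Lambda^2t$ in the original units.
\end{proof}

\section{The error of one step (Lemma~\ref{lem:step})}
\label{app:step}

Hardy's inequality and $\|\nabla\psi\|^2\le2\|K\psi\|$ give $\|V\psi\|\le\frac12\|K\psi\|+4Q^2$. Hence $\|K\psi(s)\|\le E$ for all $s$.

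Dilate to $\tau=1$ and write $E=\varepsilon^2\le1$, so that $Q\le\varepsilon$. We must bound the remainder by $Q\varepsilon^2$. Hardy's inequality, and the Cauchy--Schwarz inequality in the Fourier variable of $y_a$, give
\begin{gather}
\|\nabla\psi\|\lesssim\varepsilon,\qquad\bigl\|\nabla\psi/|y_a|\bigr\|\lesssim\varepsilon^2,\nonumber\\
\sup_y\|\psi(y,\cdot)\|\lesssim\|K\psi\|^{3/4}\le\varepsilon^{3/2},\qquad
\|\psi(y,\cdot)-\gamma_a\psi\|\lesssim|y|^{1/2}\varepsilon^2 ,
\label{eq:sob}
\end{gather}
where the last two norms are in $L^2(\rmd z_a)$. This includes the bound on $\gamma_a\psi$. By Eq.~\eqref{eq:loc} and Hardy's inequality, if $|D|\lesssim\sum_a|q_a|/|y_a|$ and $|s|\le\vartheta$, then
\begin{equation}
\|Y\rme^{-\rmi sK}DG\|_*\lesssim Q\|G\|_{H^1}.
\label{eq:H1}
\end{equation}

\emph{Step 1: Freezing the state.} Let $Y_l$ be the part of $S$ to the left of the $l$th kick, and let $D_l=\rme^{-\rmi\theta_lV}-1$. Removing the kicks one at a time gives
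\begin{equation}
S=\rme^{-\rmi K}+\sum_lY_lD_l\rme^{-\rmi c_lK},\qquad
Y_l=\rme^{-\rmi(1-c_l)K}+\sum_{k>l}Y_kD_k\rme^{-\rmi(c_k-c_l)K}.
\label{eq:duh}
\end{equation}
Duhamel's formula reads $\rme^{-\rmi H}\psi=\rme^{-\rmi K}\psi-\rmi\int_0^1\rme^{-\rmi(1-s)K}V\psi(s)\,\rmd s$.

For bounded $s$, both $\psi(s)-\psi$ and $\rme^{-\rmi sK}\psi-\psi$ are $\mathcal O(\varepsilon^2)$ in $L^2$ and in $H^2$. By Eq.~\eqref{eq:H1} we may replace $\psi(s)$ and $\rme^{-\rmi c_lK}\psi$ by $\psi$ at a cost $\mathcal O(Q\varepsilon^2)$ in $\|\cdot\|_*$. Up to this error, $(S-\rme^{-\rmi H})\psi$ equals
\begin{equation}
\mu_0(K)V\psi+\sum_lY_l(D_l+\rmi\theta_lV)\psi-\rmi\sum_{k>l}\theta_lY_kD_k\rme^{-\rmi(c_k-c_l)K}V\psi .
\label{eq:three}
\end{equation}

\emph{Step 2: Terms of second order in $V$.} Every term in the two sums has the form $YD\rme^{-\rmi sK}V\psi$, where $|D|\lesssim\min(1,|V|)\lesssim W$. Split $V\psi=G_0+G_1$ with $G_1=\sum_aq_a\psi/\max(|y_a|,\varepsilon)$. Equation~\eqref{eq:sob} gives
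\[
\|G_0\|\lesssim Q\varepsilon^{1/2}\varepsilon^{3/2},\qquad\|G_1\|\lesssim Q\varepsilon,\qquad\|\nabla G_1\|\lesssim Q(\varepsilon^{-1/2}\varepsilon^{3/2}+\varepsilon^2).
\]
Use Eq.~\eqref{eq:loc} for $G_0$ and Eq.~\eqref{eq:H1} for $G_1$. Each term is then $\lesssim Q\varepsilon^2+Q^2\varepsilon\lesssim Q\varepsilon^2$.

\emph{Step 3: The term linear in $V$.} With $y=y_a$ and $v=(1-\chi)/|y|$,
\[
\mu_0(K)\frac\psi{|y|}=\mu_0(K)(u_0\psi)+\mu_1(K)\bigl(u_1\psi-\nabla v\cdot\nabla_y\psi+vK\psi\bigr).
\]
We have $(1+|y|)|\nabla v|\lesssim1/|y|$ and $(1+|y|)|v|\lesssim1$. By Eqs.~\eqref{eq:loc} and~\eqref{eq:sob}, the last two terms are $\mathcal O(\varepsilon^2)$. So is the error of replacing $\psi$ by $\gamma_a\psi$ in $u_0\psi$ and $u_1\psi$. What remains is $\mathcal F_a(\gamma_a\psi)$. Multiplying by $q_a$, summing over $a$ and undoing the dilation proves the lemma. \qed

\section{The leading term (Prop.~\ref{prop:sum})}
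\label{app:sum}

In Appendices~\ref{app:sum} and~\ref{app:hydrogen}, the Hamiltonian and $t$ are fixed and constants may depend on them.

\subsection{Propagation of fast packets}

The operators $X=hx$ and $P=-\rmi h\nabla$ are canonically conjugate with Planck constant $\tau$. Let $\Op(\kappa)$ be the Weyl quantization of a symbol $\kappa(X,P)$, and let $\Theta_u(X,P)=(X+uP,P)$. We use three standard facts for symbols whose derivatives are all bounded~\cite[Chap.~4]{Zworski}:
\begin{itemize}
\item $\Op(\kappa)$ is bounded uniformly in $\tau$, and self-adjoint for real $\kappa$;
\item $\Op(\kappa)\Op(\kappa')=\mathcal O(\tau^\infty)$ if the supports are a positive distance apart;
\item $\rme^{\rmi uK}\Op(\kappa)\rme^{-\rmi uK}=\Op(\kappa\circ\Theta_u)$.
\end{itemize}

\begin{lemma}\label{lem:egorov}
For $\kappa\in C_c^\infty(\R^{6\eta})$,
\[
\|\Op(\kappa)S^n\Phi-S^n\Op(\kappa\circ\Theta_{n\tau})\Phi\|\to0\qquad(N\to\infty),
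\]
uniformly in $0\le n\le N$ and in $\|\Phi\|+h\|\nabla\Phi\|\le1$.
\end{lemma}
\begin{proof}
By Fourier inversion and dominated convergence, it suffices to treat a fixed Weyl operator $T=\rme^{\rmi(\xi\cdot X+\xi'\cdot P)}$ in place of $\Op(\kappa)$. Dilate to unit step, keeping the letter $h$ for the original $\sqrt\tau$. The couplings are now $hq_a$, and $\|\Phi\|_{H^1}\lesssim1$.

Use the notation of Appendix~\ref{app:smooth} with $\varphi=\Phi$. Each operator $T_k=\rme^{\rmi(n-t_k)K}T\rme^{-\rmi(n-t_k)K}$ is a phase function times a translation by a vector $v_k$, and $v_k$ is bounded uniformly in $k,n,N$. Move $T$ through the product. The difference to be estimated is a sum over the kicks $k=jL+l$ of the terms
\[
S^{n-1-j}Y_lT_kD_k\rme^{\rmi\theta_kV}\varphi_k,\qquad D_k=\rme^{-\rmi\theta_kV}-\rme^{-\rmi\theta_kV(\cdot-v_k)}.
\]
A bounded translation changes $W$ by a bounded factor. By Eqs.~\eqref{eq:loc} and~\eqref{eq:sum}, it suffices to show that $\sum_k\|D_k\varphi_k/W\|^2\to0$.

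Let $v_{k,a}$ be the shift of $y_a$ induced by $v_k$. Let $\mathcal B_k$ be the set where $|y_a|<\sqrt h$ or $|y_a-v_{k,a}|<\sqrt h$ for some $a$. Off $\mathcal B_k$,
\[
|D_k|\lesssim h\sum_a\bigl||y_a|^{-1}-|y_a-v_{k,a}|^{-1}\bigr|\lesssim\sqrt h\,W^2 .
\]
By Eq.~\eqref{eq:goal}, this region contributes $\mathcal O(h)$.

On $\mathcal B_k$ the function $D_k/W$ is bounded. Let $\omega$ be the indicator of one of the sets $|y_a-y_0|<\sqrt h$ that make up $\mathcal B_k$, so that $\omega\le\sqrt h/|y_a-y_0|$. Hardy's inequality applied to $w_aG$ gives $\|\omega G\|\lesssim\sqrt h\,(\|w_aG\|+\|w_a\nabla G\|)$. Apply Lemma~\ref{lem:kicks} with $u=t_k$, and split each $d_{k'}$ into pieces bounded by $Ch/|y_b|$ with $b\sim a$. Lemma~\ref{lem:free}(i) and Eq.~\eqref{eq:sep} yield
\[
\|\omega\varphi_k\|\lesssim\sqrt h\,\bigl(\|w_a\rme^{-\rmi t_kK}\Phi\|+\|w_a\rme^{-\rmi t_kK}\nabla\Phi\|+h\log N\bigr).
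\]
By Lemma~\ref{lem:free}(ii) and $Nh^2=t$, the sum of the squares is $\mathcal O(h\log^2N)$, which tends to zero.
\end{proof}

\subsection{Proof of Prop.~\ref{prop:sum}}

We write $k_0=-\Delta/2$ for the kinetic energy on $\R^3$.

\emph{Step 1: Smooth profiles.} The interval $[p_\nu,p_{\nu+1}]$ has length comparable to $1/p_\nu$. The one-dimensional trace inequality on these intervals gives $\Gamma(u)\lesssim\|\hat u\|_{H^1}^2$. Together with Eq.~\eqref{eq:sum}, this shows that the square roots of both sides of the proposition are Lipschitz in $\hat u_i\in H^1(\R^3)$, uniformly in $N$. Since $C_c^\infty(\R^3\setminus\{0\})$ is dense in $H^1(\R^3)$, we may assume that $\hat u_0$, $\hat u_1$, and hence $\hat f$, lie in this space.

The range of $g_a$ is compact, so $(1-\rme^{\rmi s\tau K_a^\perp})g_a\to0$ uniformly for $|s|\le\vartheta$. We may thus replace $\mathcal F_a(g)$ by $f^h(y_a)g(z_a)$. The $L^1\to L^\infty$ estimate for the free evolution and Poisson summation give
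\begin{equation}
|\langle f,\rme^{-\rmi mk_0}f\rangle|\lesssim(1+|m|)^{-3/2},\qquad\sum_{m\in\mathbb Z}\langle f,\rme^{-\rmi mk_0}f\rangle=\Gamma(f).
\label{eq:poisson}
\end{equation}
The first bound also holds for $\nabla f$, and uniformly when one factor is translated.

\emph{Step 2: Time blocks.} Let $\delta=t/J<1$ with $J$ an integer, and let $I_i=[(i-1)\delta+\delta^2,\,i\delta]$ for $i=1,\dots,J$. Let $N_i$ be the number of $j\le N-1$ with $j\tau\in I_i$, and let $n_i$ be the largest of them. Choose Schwartz functions $g_{a,i}$ with $\|g_{a,i}-g_a(i\delta)\|\le\delta$.

Replace $g_a(j\tau)$ by $\rme^{\rmi(n_i-j)\tau K_a^\perp}g_{a,i}$ if $j\tau\in I_i$, and by zero in the gaps. By Eq.~\eqref{eq:sum} and compactness, this changes the vector in the proposition by an amount whose upper limit as $N\to\infty$ tends to zero with $\delta$. Denote the new source terms by $F_j=\sum_aF_j^a$.

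\emph{Step 3: Free evolution within a block.} For $j$ in a block, put $\Phi_j=h\sum_{j'\le j}\rme^{-\rmi(j-j')\tau K}F_{j'}$, with $j'$ in the same block, and put $\Phi_{j-1}=0$ at the start of the block. Then
\[
hF_j=\Phi_j-S\Phi_{j-1}+(S-\rme^{-\rmi\tau K})\Phi_{j-1}.
\]
By Eq.~\eqref{eq:poisson}, $\|\Phi_j\|+h\|\nabla\Phi_j\|\lesssim\sqrt\delta$ for large $N$, with a constant independent of $\delta$. Equations~\eqref{eq:duh} and~\eqref{eq:H1}, in the original units, give $\|(S-\rme^{-\rmi\tau K})\Phi_{j-1}\|_*\lesssim h\sqrt\delta$. Summing with Eq.~\eqref{eq:sum}, we find
\begin{equation}
h\sum_jS^{N-1-j}F_j=\sum_{i,a}S^{N-1-n_i}\Psi_{a,i}+\mathcal O(\sqrt\delta),\qquad
\Psi_{a,i}=\Bigl(h\sum_{m=0}^{N_i-1}\rme^{-\rmi mk_0}f\Bigr)^h(y_a)\,g_{a,i}(z_a).
\label{eq:blocks}
\end{equation}
Again by Eq.~\eqref{eq:poisson},
\begin{equation}
\|\Psi_{a,i}\|^2=\tau\sum_{|m|<N_i}(N_i-|m|)\langle f,\rme^{-\rmi mk_0}f\rangle\|g_{a,i}\|^2\longrightarrow|I_i|\,\Gamma(f)\|g_{a,i}\|^2 .
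\label{eq:diag}
\end{equation}

\emph{Step 4: Orthogonality.} We show that distinct terms of the sum in Eq.~\eqref{eq:blocks} are asymptotically orthogonal at fixed $\delta$.

First take one block and $e_a=e_b$ with $a\neq b$. The inner product is a sum as in Eq.~\eqref{eq:diag}, with one factor $f$ translated by $(R_b-R_a)/h$. Every term tends to zero, and dominated convergence applies.

All other pairs are separated in phase space, a classical criterion for orthogonality~\cite{GMMP}. Define the compact sets
\[
\Sigma_a=\{e_a\otimes p:\ p\in\operatorname{supp}\hat f\},\qquad\Omega_a=\{(uP,P):\ 0\le u\le\delta-\delta^2,\ P\in\Sigma_a\}.
\]
Note that $0\notin\Sigma_a$. The vector $\Psi_{a,i}$ is a sum of at most $N$ terms $h\rme^{-\rmi uK}(f^hg)$, with $0\le u\le\delta-\delta^2$ and $g$ in a bounded set of Schwartz functions. Up to $\mathcal O(\tau^\infty)$, the vector $f^hg$ is unchanged by smooth cutoffs to any neighborhoods of $X=0$ and of $P\in\Sigma_a$. The facts listed before Lemma~\ref{lem:egorov} therefore imply that $\Op(\kappa)\Psi_{a,i}\to0$ whenever $\kappa$ vanishes near $\Omega_a$.

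Let $i\ge i'$ and $n=n_i-n_{i'}$, so that $n\tau\to(i-i')\delta$. The sets $\Omega_a$ and $\Theta_{(i-i')\delta}\Omega_b$ are disjoint if $i>i'$, because the ranges of $u$ are disjoint and $P\neq0$. They are also disjoint if $e_a\ne e_b$, because then $\Sigma_a\cap\Sigma_b=\emptyset$. Choose a real $\kappa\in C_c^\infty$ equal to $1$ near the first set and to $0$ near the second. By Lemma~\ref{lem:egorov},
\[
\langle\Psi_{a,i},S^n\Psi_{b,i'}\rangle=\langle\Psi_{a,i},\Op(\kappa)S^n\Psi_{b,i'}\rangle+o(1)=\langle\Psi_{a,i},S^n\Op(\kappa\circ\Theta_{n\tau})\Psi_{b,i'}\rangle+o(1)=o(1).
\]
Hence the squared norm of the sum in Eq.~\eqref{eq:blocks} tends to $\Gamma(f)\sum_{i,a}|I_i|\,\|g_{a,i}\|^2$. Letting $\delta\to0$ proves the proposition. \qed

\section{Strang splitting for the hydrogen atom (Thm.~\ref{thm:strang})}
\label{app:hydrogen}

Let $\varphi=\Psi_{n\ell m}$ with $\ell\ge1$, and put $K'=K-E_n$, so that $K'\varphi=-V\varphi$. We use the pointwise bounds $|\partial^\alpha\varphi|\lesssim r^{\ell-|\alpha|}\rme^{-cr}$, where $c>0$ may change from line to line.

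\emph{Step 1: The one-step error.} Take first $S=\rme^{-\rmi\tau V/2}\rme^{-\rmi\tau K}\rme^{-\rmi\tau V/2}$. It equals $\rme^{-\rmi\tau V/2}S_1\rme^{\rmi\tau V/2}$ with $S_1=\rme^{-\rmi\tau K}\rme^{-\rmi\tau V}$. Telescoping gives
\begin{equation}
\xi_N=\Bigl\|\sum_{j=0}^{N-1}S_1^{N-1-j}\rme^{-\rmi j\tau E_n}F\Bigr\|,\qquad F=\bigl(\rme^{-\rmi\tau K'}\rme^{-\rmi\tau V/2}-\rme^{\rmi\tau V/2}\bigr)\varphi .
\label{eq:strangsum}
\end{equation}
We use the norm $\|\cdot\|_*$ belonging to $S_1$. With $\mathcal R_\pm=\rme^{\pm\rmi\tau V/2}-1\mp\rmi\tau V/2$, the eigenvalue equation gives
\begin{equation}
F=\tau\mu_0(\tau K')V\varphi+(\rme^{-\rmi\tau K'}-1)\mathcal R_-\varphi+(\mathcal R_--\mathcal R_+)\varphi,
\label{eq:F}
\end{equation}
where now
\[
\mu_0(\lambda)=\rmi\int_0^1\rme^{-\rmi s\lambda}\,\rmd s-\frac\rmi2(1+\rme^{-\rmi\lambda}).
\]
The trapezoidal rule is exact on linear functions, so $\mu_1(\lambda)=\mu_0(\lambda)/\lambda^2$ is admissible. Moreover $|\mu_0(2\pi\nu)|=1$.

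\emph{Step 2: The remainders.} Split the last two terms of Eq.~\eqref{eq:F} with $\chi_h=\chi(\cdot/h)$. Since $|\mathcal R_\pm|\lesssim\tau^2r^{-2}$, the inner parts have $\|\cdot\|_*\lesssim\tau^2h^{\ell-1/2}=h^{\ell+7/2}$.

For the outer parts write $\rme^{-\rmi\tau K'}-1=-\rmi\tau\int_0^1\rme^{-\rmi s\tau K'}K'\,\rmd s$. On $r\ge h/2$ we have
\[
\tau\bigl|K'[(1-\chi_h)\mathcal R_-\varphi]\bigr|+|(\mathcal R_--\mathcal R_+)\varphi|\lesssim\tau^3r^{\ell-4}\rme^{-cr}.
\]
By Eq.~\eqref{eq:loc}, the last two terms of Eq.~\eqref{eq:F} are therefore $\mathcal O(h^{\ell+7/2}+h^5)$ in $\|\cdot\|_*$.

\emph{Step 3: The main term.} Put $U_h(y)=h^{1-\ell}(V\varphi)(hy)$ and
\[
u_{0,h}=\chi U_h,\qquad u_{1,h}=(-\tfrac12\Delta-\tau E_n)^2[(1-\chi)U_h].
\]
The first term of Eq.~\eqref{eq:F} equals $h^{\ell+5/2}\sum_i\mu_i(\tau K')u_{i,h}^h$. The functions satisfy
\[
|u_{0,h}|\lesssim1_{|y|\le1}|y|^{\ell-1},\qquad|u_{1,h}|\lesssim1_{|y|\ge1/2}|y|^{\ell-5}\rme^{-ch|y|}.
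\]
For $\ell\ge3$ this gives $\|(1+|y|)u_{1,h}\|\lesssim h^{5/2-\ell}$. Hence $\|F\|_*\lesssim h^5$, and Eq.~\eqref{eq:sum} yields $\xi_N\lesssim\sqrt N\,h^5=\mathcal O(\tau^2)$.

For $\ell=1,2$, the function $U_h$ and its derivatives converge away from the origin to those of $U=-A_{n\ell}|y|^{\ell-1}Y_{\ell m}$. The function $(1+|y|)|y|^{\ell-5}$ is square integrable at infinity. By dominated convergence, the $u_{i,h}$ converge in the weighted norm to $u_0=\chi U$ and $u_1=\frac14\Delta^2[(1-\chi)U]$. Replacing $K'$ by $K$ in $\mu_i$ costs a relative error $\mathcal O(\tau)$. Thus $F=h^{\ell+5/2}[\mathcal F(1)+o(1)]$ in $\|\cdot\|_*$, where $\mathcal F$ has the form~\eqref{eq:source}.

Proposition~\ref{prop:sum}, with $g(s)=\rme^{-\rmi sE_n}$, now gives $\xi_N^2/\tau^{\ell+3/2}\to t\,\Gamma(f)$, where $\hat f=\mu_0(|p|^2/2)\hat U$ for $p\neq0$. For a homogeneous harmonic polynomial $\mathcal P$ of degree $\ell$, one has $\mathcal P(\nabla)|p|^{-2}=(-2)^\ell\ell!\,\mathcal P(p)|p|^{-2\ell-2}$. Therefore
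\[
|\hat U(p)|=A_{n\ell}\sqrt{2/\pi}\;2^\ell\ell!\,|p|^{-\ell-2}|Y_{\ell m}|,\qquad
\Gamma(f)=4^{\ell+1}(\ell!)^2A_{n\ell}^2\sum_\nu p_\nu^{-2\ell-3}=\frac{(\ell!)^2\zeta(\ell+3/2)}{2\pi^{\ell+3/2}}A_{n\ell}^2 .
\]

\emph{Step 4: The other ordering.} The two Strang formulas are conjugate through $Z=\rme^{-\rmi\tau V/2}\rme^{-\rmi\tau K'/2}$. Their errors on $\varphi$ thus differ by at most $2\|(Z-1)\varphi\|$, which is twice the error of a single first-order step of length $\tau/2$. The first-order hydrogen bounds of Ref.~\cite{BFHJY}, taken with $N=1$, show that this is $\mathcal O(\tau^{7/4})$ for $\ell=1$ and $\mathcal O(\tau^2)$ for $\ell\ge2$. Neither affects the stated conclusions. \qed

\end{document}
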